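\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}

\begin{document}

\title{A short proof of the existence theorem\\ for tight orientably-regular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope of type $\{p_1,\ldots,p_{n-1}\}$ is \emph{tight} if it has just $2p_1\cdots p_{n-1}$ flags, the least number possible. Conder and Cunningham proved that such a polytope can be orientably-regular precisely when the neighbours of each odd entry $p_i$ are even divisors of $2p_i$. We give a short, elementary proof. Necessity comes from a calculation with one involution, and sufficiency from one construction with $3\times 3$ triangular matrices, which works in all ranks at once.
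\end{abstract}

\section{Introduction}

An abstract polytope is a ranked partially-ordered set modelled on the faces of a convex polytope. Its maximal chains are its \emph{flags}, and it is \emph{regular} when any flag can be taken to any other by an automorphism. A regular polytope is determined by its automorphism group and a distinguished set of generators, so questions about the existence of regular polytopes are questions about groups.

In his work on the smallest regular polytopes of each rank, Conder \cite{smallest} showed that the number of flags of a regular polytope of type $\{p_1,\ldots,p_{n-1}\}$ is never less than $2p_1\cdots p_{n-1}$, and called the polytope \emph{tight} when equality holds. Cunningham \cite{minimal} extended the bound to all equivelar polytopes. Both papers give tight regular examples for every type whose entries are all even. Odd entries are more restrictive, and Conder and Cunningham \cite{CC} determined exactly which types occur in the orientable case.

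Their proof of necessity rests on a theorem about reflexible regular Cayley maps for cyclic groups (see \cite{CT}). For sufficiency they define a group by a presentation, and must show that it does not collapse. They treat rank $3$, two families in rank $4$ and one family in rank $5$ separately, and then join the pieces by induction, using the flat amalgamation theorem \cite[Theorem 4F9]{arp} and a characterisation of tightness by flatness. Later, Cunningham and Pellicer \cite{CP} classified the tight regular polyhedra up to isomorphism, and Cunningham, Piedade and Tranchida \cite{CPT} extended tightness to hypertopes. Both of these papers quote the rank $3$ existence theorem from \cite{CC}, and we know of no other proof in arbitrary rank.

The proof given here takes from polytope theory only the correspondence between regular polytopes and string C-groups. For necessity, we show that a particular conjugate of the half-turn about an edge is a rotation about a vertex, and read off the divisibility condition. For sufficiency, we write down generators inside a direct product of explicit finite groups. No Cayley maps, amalgamation, quotient criteria or special constructions in low ranks are needed.

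Several ingredients are borrowed. Lemma~\ref{lem:sections} is the counting argument of \cite{smallest,minimal}. The device of writing an element as a product of two rotations and then conjugating by the middle reflection is used in \cite[Section 3]{CP}. The Coxeter quotient $W$ in Section~\ref{sec:higher}, its abelian kernel, and the lifting of the intersection condition from such a quotient (in ranks $4$ and $5$) appear in \cite[Section 4]{CC}. Our matrices take over the role of a permutation representation used there for one family in rank $4$. Combining generators in a direct product is the standard operation of mixing \cite[Section 7A]{arp}, and polytopes have often been built from reflections over $\Z/m\Z$, notably by Monson and Schulte \cite{MS}.

Throughout, $n\ge 2$ and $p_1,\ldots,p_{n-1}$ are integers greater than $1$. As in \cite{CC}, the tuple $(p_1,\ldots,p_{n-1})$ is called \emph{admissible} if, for each odd entry $p_i$, every entry next to $p_i$ is even and divides $2p_i$.

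\begin{theorem}[Conder and Cunningham]\label{thm:main}
The symbol $\{p_1,\ldots,p_{n-1}\}$ is the type of some tight orientably-regular polytope if and only if $(p_1,\ldots,p_{n-1})$ is admissible.
\end{theorem}

\section{Background}

\subsection{Regular polytopes and their groups}

Let $\G$ be a group generated by involutions $\rho_0,\ldots,\rho_{n-1}$, and put $\G_J=\langle \rho_j \mid j\in J\rangle$ for $J\subseteq\{0,\ldots,n-1\}$. Then $\G$ is a \emph{string C-group} if $\rho_j$ and $\rho_k$ commute for $|j-k|\ge 2$, and the \emph{intersection condition}
\[
\G_J\cap\G_K=\G_{J\cap K}
\]
holds for all $J$ and $K$. Its \emph{type} is $\{p_1,\ldots,p_{n-1}\}$, where $p_j$ is the order of $\s_j=\rho_{j-1}\rho_j$.

The string C-groups on $n$ generators are exactly the automorphism groups of regular $n$-polytopes, with their distinguished generators \cite[Sections 2B and 2E]{arp}. The polytope has the same type as its group $\G$, and has $|\G|$ flags. It is therefore tight when $|\G|=2p_1\cdots p_{n-1}$. It is \emph{orientably-regular} when $\G^+=\langle\s_1,\ldots,\s_{n-1}\rangle$ has index $2$ in $\G$, or equivalently, when some homomorphism $\G\to\{\pm1\}$ takes every $\rho_j$ to $-1$. In these cases we call the group \emph{tight} and \emph{orientable}, respectively. Listing the generators backwards reverses the type and preserves both properties.

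We write $[k_1,\ldots,k_{n-1}]$ for the string Coxeter group with generators $s_0,\ldots,s_{n-1}$ and defining relations $s_j^2=1$, $(s_{j-1}s_j)^{k_j}=1$, and $(s_is_j)^2=1$ for $|i-j|\ge2$.

\subsection{Sections of tight polytopes}

\begin{lemma}\label{lem:sections}
If $\G$ is a tight string C-group, then so is $\langle\rho_{i-1},\rho_i,\rho_{i+1}\rangle$, for $1\le i\le n-2$.
\end{lemma}

\begin{proof}
Build up $\G$ from $\langle\rho_i\rangle$ by adjoining the other generators one at a time, beginning with $\rho_{i-1}$ and $\rho_{i+1}$, so that the indices in use always form an interval. Each step $H<H'$ completes exactly one pair $\{\rho_{j-1},\rho_j\}$. This pair generates a dihedral group $D\le H'$ of order $2p_j$, and $|D\cap H|=2$ by the intersection condition. Hence $|H':H|\ge|D:D\cap H|=p_j$. The product of all the indices $|H':H|$ is $|\G|/2=p_1\cdots p_{n-1}$, so equality holds at every step. After two steps, the order is therefore $2p_ip_{i+1}$.
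\end{proof}

\section{Tight polyhedra with an odd entry}

The necessary condition is already visible in rank $3$.

\begin{theorem}\label{thm:rank3}
Let $\G=\langle\rho_0,\rho_1,\rho_2\rangle$ be a tight orientable string C-group of type $\{p,q\}$, with $p$ odd. Then $q$ is even and divides $2p$.
\end{theorem}

\begin{proof}
Put $x=\rho_0\rho_1$ and $y=\rho_1\rho_2$. We have $\langle x\rangle\cap\langle y\rangle\subseteq\langle\rho_1\rangle\cap\G^+=\{1\}$ and $|\G^+|=pq$, so each element of $\G^+$ is uniquely an element of $\langle x\rangle$ times an element of $\langle y\rangle$.

Let $h=x^{(p+1)/2}$, so that $h^2=x$ and $h^p=1$, and consider
\[
z=hyh=h^{-1}(xy)h.
\]
This is conjugate to $xy=\rho_0\rho_2$, so it has order $2$. Conjugation by $\rho_1$ inverts $x$, $y$ and $h$, and hence takes $z$ to $h^{-1}y^{-1}h^{-1}=z^{-1}=z$. Thus if $z=x^ay^b$, then also $z=x^{-a}y^{-b}$. Uniqueness gives $x^{2a}=1$, and so $x^a=1$ because $p$ is odd. The involution $z$ therefore lies in $\langle y\rangle$. In particular, $q$ is even and $z$ commutes with $y$.

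Now put $w=yz=zy$. From $hyh=z$ and $h^{-1}zh^{-1}=y$ we obtain
\[
hwh^{-1}=(hyh)(h^{-1}zh^{-1})=zy=w
\qquad\text{and}\qquad
wh=z(yh)=zh^{-1}z.
\]
So $w$ commutes with $h$, and $w^p=(wh)^p=zh^{-p}z=1$. As $y^2=w^2$, it follows that $y^{2p}=1$.
\end{proof}

\section{Tight polytopes of arbitrary rank}\label{sec:higher}

Suppose $\G$ is a tight orientable string C-group of type $\{p_1,\ldots,p_{n-1}\}$. Any three consecutive generators generate a string C-group that is tight, by Lemma~\ref{lem:sections}, and orientable, by restriction of the homomorphism to $\{\pm1\}$. Applying Theorem~\ref{thm:rank3} to these subgroups, with the generators read in either direction, shows that $(p_1,\ldots,p_{n-1})$ is admissible.

For the converse, fix an admissible tuple $(p_1,\ldots,p_{n-1})$. Let $E$ be the set of indices $i$ for which $p_i$ is even, and put $m_i=p_i/2$ for $i\in E$. The required group will be a subgroup of a direct product $W\times\prod_{i\in E}T_i$, whose factors we now describe.

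The first factor is the Coxeter group
\[
W=[k_1,\ldots,k_{n-1}]=\langle s_0,\ldots,s_{n-1}\rangle,
\qquad\text{where}\quad
k_j=\begin{cases}2&\text{if $p_j$ is even,}\\ p_j&\text{if $p_j$ is odd.}\end{cases}
\]
No two odd entries are adjacent, so $W$ is a direct product of $|E|+1$ groups: a dihedral group $\langle s_{j-1},s_j\rangle$ of order $2p_j$ for each odd $p_j$, and a group of order $2$ for each remaining generator. Working factor by factor, we see that $W$ is an orientable string C-group of type $\{k_1,\ldots,k_{n-1}\}$ and order $2k_1\cdots k_{n-1}$. In the same way, each subgroup $W_J=\langle s_j\mid j\in J\rangle$ is presented by those Coxeter relations that involve only its own generators.

For $i\in E$, let $T_i$ be the group of upper triangular $3\times3$ matrices over $\Z/m_i\Z$ with diagonal entries $\pm1$. (This is the trivial group if $m_i=1$.) For $a,b\in\{0,1\}$, it contains
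\[
L_a=\begin{pmatrix}-1&a&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
R_b=\begin{pmatrix}1&0&0\\0&1&b\\0&0&-1\end{pmatrix},\qquad
L_aR_b=\begin{pmatrix}-1&a&ab\\0&1&b\\0&0&-1\end{pmatrix}.
\]
Writing $e_{uv}$ for the matrix units, we have
\begin{equation}\label{eq:matrices}
L_a^2=R_b^2=I,\qquad L_0L_1=I-e_{12},\qquad R_1R_0=I-e_{23},\qquad (L_aR_b)^2=I-ab\,e_{13}.
\end{equation}
Hence $L_0L_1$, $R_1R_0$ and $U=(L_1R_1)^2=I-e_{13}$ all have order $m_i$, and $L_a$ commutes with $R_b$ when $ab=0$. Also $\langle U\rangle$ is normal in $T_i$, since every element of $T_i$ conjugates $e_{13}$ to $\pm e_{13}$.

For $0\le j\le n-1$, define $\rho_j\in W\times\prod_{i\in E}T_i$ to have component $s_j$ in $W$, and component
\[
M_{i,j}=\begin{cases}
L_0&\text{if $j=i-2$ and $p_{i-1}$ is odd,}\\
L_1&\text{if $j=i-1$,}\\
R_1&\text{if $j=i$,}\\
R_0&\text{if $j=i+1$ and $p_{i+1}$ is odd,}\\
I&\text{otherwise}
\end{cases}
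\]
in $T_i$. Let $\G=\langle\rho_0,\ldots,\rho_{n-1}\rangle$ and $\s_j=\rho_{j-1}\rho_j$. The purpose of $T_i$ is to raise the $i$th entry of the type from $2$ to $p_i$, without disturbing any other Coxeter relation of $W$.

\begin{lemma}\label{lem:relations}
The elements just defined have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Each $\rho_j$ is an involution, and $\rho_j$ commutes with $\rho_k$ for $|j-k|\ge2$.
\item[\textup{(b)}] If $p_j$ is even, then $\s_j^2$ has component $U$ in $T_j$, and all its other components are trivial.
\item[\textup{(c)}] If $p_j$ is odd, then $\s_j^{p_j}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold in the factor $W$, where also $s_j\neq1$. So fix $i\in E$ and consider the components in $T_i$.

(a) Each $M_{i,j}$ has square $I$. If $|j-k|\ge2$ and neither $M_{i,j}$ nor $M_{i,k}$ is $I$, then these two matrices are some $L_a$ and $R_b$ with $ab=0$, and so they commute.

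(b) If $j=i$, the component of $\s_j^2$ is $(L_1R_1)^2=U$. Since $p_j$ is even, we have $M_{i,j-1}=I$ if $j<i$, and $M_{i,j}=I$ if $j>i$. In both of these cases $(M_{i,j-1}M_{i,j})^2=I$.

(c) If $j=i\pm1$, the component of $\s_j$ is $L_0L_1$ or $R_1R_0$. Its order $m_i$ divides $p_j$, because $p_i$ divides $2p_j$. Otherwise $|j-i|\ge2$, and then $M_{i,j-1}=M_{i,j}=I$. Indeed, an exception would need $j=i-2$ with $p_{i-1}$ odd, or $j=i+2$ with $p_{i+1}$ odd, and either would give two adjacent odd entries.
\end{proof}

\begin{theorem}\label{thm:construction}
The group $\G$ is a tight orientable string C-group of type $\{p_1,\ldots,p_{n-1}\}$.
\end{theorem}

\begin{proof}
Let $\pi:\G\to W$ be the projection, which takes $\rho_j$ to $s_j$. Then $\pi(\s_j)$ has order $k_j$, and $\s_j^{k_j}$ has order $p_j/k_j$ by Lemma~\ref{lem:relations}, so $\s_j$ has order $p_j$. Composing $\pi$ with the sign homomorphism of $W$ gives a homomorphism taking every $\rho_j$ to $-1$.

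For $J\subseteq\{0,\ldots,n-1\}$, define
\[
N_J=\langle\, \s_i^2 \mid i\in E \text{ and } \{i-1,i\}\subseteq J\,\rangle\le\G_J\cap\ker\pi .
\]
By Lemma~\ref{lem:relations}(b), each $\langle\s_i^2\rangle$ with $i\in E$ is the normal subgroup $\langle U\rangle$ of the factor $T_i$. Since these lie in different factors, $N_J$ is the direct product of those that generate it. It is normal in $\G$, and $N_J\cap N_K=N_{J\cap K}$.

Now $\pi$ induces a homomorphism $\G_J/N_J\to W_J$. By Lemma~\ref{lem:relations}, the generators $\rho_jN_J$ (for $j\in J$) satisfy the defining relations of $W_J$, so this homomorphism has an inverse, given by $s_j\mapsto\rho_jN_J$. Thus
\begin{equation}\label{eq:kernel}
\G_J\cap\ker\pi=N_J\qquad\text{for all } J.
\end{equation}
Taking $J=\{0,\ldots,n-1\}$ gives
\[
|\G|=|W|\prod_{i\in E}m_i=2p_1\cdots p_{n-1}.
\]

Finally, let $g\in\G_J\cap\G_K$. Then $\pi(g)\in W_J\cap W_K=W_{J\cap K}$, so $\pi(g)=\pi(f)$ for some $f\in\G_{J\cap K}$. By \eqref{eq:kernel},
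\[
f^{-1}g\in N_J\cap N_K=N_{J\cap K}\le\G_{J\cap K}.
\]
Hence $g\in\G_{J\cap K}$, and the intersection condition holds.
\end{proof}

The regular polytope with group $\G$ is therefore tight, orientably-regular and of the prescribed type. This proves Theorem~\ref{thm:main}.

\section{Presentations of the groups}

We end by relating the argument to the presentations in \cite{CC}. Nothing above depends on these remarks.

First, the proof of Theorem~\ref{thm:rank3} also gives the uniqueness statement in \cite[Theorem 3.3]{CC}. In its notation, $y^2=w^2$ commutes with $x=h^2$ and is inverted by $\rho_1$, so $(\rho_0y^2)^2=1$. Add this relation to $[p,q]$. In the resulting group, $\langle y^2\rangle$ is normal of order at most $q/2$, with quotient $[p,2]$ of order $4p$. That group has order at most $2pq$ and maps onto the group of the polyhedron, so the two are isomorphic.

Second, Theorem~\ref{thm:construction} gives explicit models of the same polytopes as in \cite{CC}. For $i\in E$, the matrices show that $\rho_{i-2}$ inverts or centralises $\s_i^2$ according as $p_{i-1}$ is odd or even, and similarly for $\rho_{i+1}$ and $p_{i+1}$. These facts give the extra relations that define the group $\G(p_1,\ldots,p_{n-1})$ in \cite[Section 4]{CC}. Our group is thus a quotient of that one, and since the two have the same order, they are isomorphic.

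\begin{thebibliography}{9}

\bibitem{smallest}
M.~Conder, \emph{The smallest regular polytopes of given rank}, Adv. Math. \textbf{236} (2013), 92--110.

\bibitem{CC}
M.~Conder and G.~Cunningham, \emph{Tight orientably-regular polytopes}, Ars Math. Contemp. \textbf{8} (2015), 69--82; arXiv:1310.1417.

\bibitem{CT}
M.~Conder and T.~Tucker, \emph{Regular Cayley maps for cyclic groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3585--3609.

\bibitem{minimal}
G.~Cunningham, \emph{Minimal equivelar polytopes}, Ars Math. Contemp. \textbf{7} (2014), 299--315.

\bibitem{CP}
G.~Cunningham and D.~Pellicer, \emph{Classification of tight regular polyhedra}, J. Algebraic Combin. \textbf{43} (2016), 665--691; arXiv:1408.6703.

\bibitem{CPT}
G.~Cunningham, C.~A.~Piedade and P.~Tranchida, \emph{Flatness and tightness in hypertopes}, preprint (2026), arXiv:2611.25099.

\bibitem{arp}
P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}, Encyclopedia of Mathematics and its Applications, vol.~92, Cambridge University Press, 2002.

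\bibitem{MS}
B.~Monson and E.~Schulte, \emph{Modular reduction in abstract polytopes}, Canad. Math. Bull. \textbf{52} (2009), 435--450; arXiv:0805.1479.

\end{thebibliography}

\end{document}
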